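\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}

\newcommand{\ca}{{\mathscr A}}
\newcommand{\cb}{{\mathscr B}}
\newcommand{\cc}{{\mathscr C}}
\newcommand{\cd}{{\mathscr D}}
\newcommand{\s}{\sigma}
\newcommand{\rs}{\sigma^{-1}R}
\newcommand{\ri}{\longrightarrow}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\Dp}{D^{\mathrm{perf}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Noncommutative localization and stable flatness]
{Noncommutative localization and stable flatness:\\
a short proof of the Neeman--Ranicki theorem}
\author{Claude}
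\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma^{-1}R$ be the noncommutative (Cohn) localization of a ring
$R$ at a set $\sigma$ of morphisms of f.g.\ projective modules. Neeman
and Ranicki proved that the groups
$\operatorname{Tor}^R_i(\sigma^{-1}R,\sigma^{-1}R)$, $i\geq1$, vanish
exactly when $D(\sigma^{-1}R)$ is the Verdier quotient of $D(R)$ by the
subcategory generated by $\sigma$, and exactly when the two categories
have the same compact objects. We give a short proof from first
principles. It rests on a form of Nakayama's lemma, valid for every
$\sigma$: a bounded above complex killed by derived tensor product with
$\sigma^{-1}R$ lies in the subcategory generated by $\sigma$. The theorem
follows on applying this to the two-term complex $R\to\sigma^{-1}R$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper gives a short proof of the theorem of Neeman and Ranicki
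\cite{NR1,NR2} on the derived category of a noncommutative localization.
Rings are associative with $1$, modules are left modules, and the
differential of a complex raises degree.
\medskip

A ring of fractions with central denominators is flat, and complexes over
it can be handled by clearing denominators. Neither tool is available for
the more general localization of Cohn \cite{Cohn} and Schofield
\cite{Schofield}. There one starts with a set $\s$ of morphisms $s:P\to Q$
of f.g.\ projective $R$-modules, and calls a ring homomorphism $R\to E$
\emph{$\s$-inverting} if every $E\otimes_Rs$ is an isomorphism. The
\emph{noncommutative localization}
\[
\lambda~:~R\ri S~=~\rs
\]
is the $\s$-inverting homomorphism through which every other one factors
uniquely. The following condition takes the place of flatness.

\begin{defin}\label{Dflat}
The ring $S$ is \emph{stably flat over $R$} if multiplication
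$S\otimes_RS\to S$ is bijective and $\Tor^R_i(S,S)=0$ for all $i\geq1$.
\end{defin}

\begin{remark}
The first requirement is automatic for $S=\rs$ (Lemma~\ref{Lmodule}).
The second holds for Ore localizations and for localizations of
hereditary rings, but not in general \cite{NRS}. In the terminology of
Geigle and Lenzing \cite{GL}, stable flatness says that $\lambda$ is a
homological epimorphism.
\end{remark}

View the morphisms in $\s$ as two-term complexes in the unbounded derived
category $D(R)$. Let $D(R,\s)$ be the smallest triangulated subcategory
which contains them and is closed under coproducts and isomorphisms. As
in \cite{NR1}, put
\[
\ca=D(R,\s)~,\qquad \cb=D(R)~,\qquad \cc=\cb/\ca~,\qquad \cd=D(S)~.
\]
The functor $F=S\otimes^L_R-:\cb\to\cd$ kills $\s$ and preserves
coproducts. It therefore kills $\ca$, and factors through the Verdier
quotient as
\[
F~:~\cb\xrightarrow{~\pi~}\cc\xrightarrow{~T~}\cd~.
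\]
An object $c$ is \emph{compact} if $\Hom(c,-)$ preserves coproducts, and
a superscript $c$ denotes the full subcategory of compact objects. We
shall see in Section~\ref{Scells} that $\pi$ has a right adjoint $G$ and
that $T$ takes $\cc^c$ to $\cd^c$. The theorem to be proved is the main
result of \cite{NR1}, in the full form given in Section~10 of that paper.

\begin{theorem}[Neeman--Ranicki]\label{Tmain}
For any $R$ and $\s$ the following are equivalent:
\begin{itemize}
\item[(i)] $H^n(G\pi R)=0$ for all $n\neq0$,
\item[(ii)] $S=\rs$ is stably flat over $R$,
\item[(iii)] $T:\cc\to\cd$ is an equivalence,
\item[(iv)] $T:\cc^c\to\cd^c$ is an equivalence.
\end{itemize}
\end{theorem}

The theorem solves the chain complex lifting problem for stably flat
localizations (Theorem~\ref{Tlift} below). It is also the source of the
localization exact sequences of \cite{NR1,NR2} in higher algebraic
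$K$-theory.
\medskip

The substance of the theorem is that (ii) implies the other conditions.
The earlier proofs known to us take one of two routes. The first computes
the cohomology of $G\pi R$. Neeman and Ranicki \cite{NR1,NR2} make
$H^0(G\pi R)$ into a ring, verify Cohn's universal property for it, and
compare the other cohomology groups with the Tor-groups by spectral
sequences. Dwyer \cite{Dwyer} gives a shorter, homotopy-theoretic
treatment, in which the localization of $R$ is a differential graded
algebra whose degree zero homology is identified with $S$. The second
route goes through the general theory of homological epimorphisms.
Krause \cite[Section~15]{Krause} uses cohomological quotients and
smashing localizations. Chen and Xi \cite[Section~3]{CX} use
recollements, and identify $D(S)$ with the category of all complexes,
unbounded ones included, whose cohomology groups are $S$-modules.
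\medskip

Our proof needs neither the computation of $G\pi R$ nor a description of
the image of $D(S)$ in $D(R)$. Its basic tool is a statement which has no
flatness hypothesis (Proposition~\ref{Pnak}):
\begin{quote}
\emph{If $X$ is bounded above and $S\otimes^L_RX=0$, then $X\in D(R,\s)$.}
\end{quote}
This is proved by looking at a single cohomology group, the top one, and
using the right exactness of the tensor product. Stable flatness says
precisely that the two-term complex $R\to S$ satisfies the hypothesis.
So $R$ and $S$ become isomorphic in $\cc$, and then restriction of scalars
is inverse to $T$. The Tor hypothesis is used once, as it stands, and is
never extended from $S$ to other $S$-modules. No spectral sequence,
Postnikov tower, ring structure on $G\pi R$, representability theorem or
Thomason localization theorem is involved.
\medskip

The proof occupies Sections~\ref{Smodules}--\ref{Smain}. It assumes only
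the existence of $\rs$ and the textbook facts in Reminder~\ref{Rstandard}.
Sections~\ref{Smodules} and~\ref{Scells} contain known material, which we
prove in full. The cell construction used there is that of Bousfield
\cite{Bousfield}, and goes back to Vogel \cite{Vogel} in this setting;
the properties we need of it have counterparts in \cite{NR1,Dwyer,CX}.
Inspecting the extreme nonzero homology group is the familiar device
behind the theorems of Nakayama and Whitehead, and behind Bousfield's
analysis of localizations of connective spectra. For bounded complexes of
f.g.\ projectives the displayed statement is
\cite[Proposition~5.3]{NR1}, which has a longer proof and plays no part
in the main theorem there. Our contribution is to prove it directly for
all bounded above complexes, and to reduce Theorem~\ref{Tmain} to it.
Sections~\ref{Slift} and~\ref{Stor} give consequences, and are not needed
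for the proof.

\section{Modules over a noncommutative localization}\label{Smodules}

This section contains our only appeal to the universal property of
$S=\rs$.

\begin{defin}
An $R$-module $M$ is \emph{local} if the map
\[
\Hom_R(s,M)~:~\Hom_R(Q,M)\ri\Hom_R(P,M)
\]
is bijective for every $s:P\to Q$ in $\s$.
\end{defin}

Every $S$-module $N$ is local, since
$\Hom_R(s,N)=\Hom_S(S\otimes_Rs,N)$. Direct sums of local modules are
local, since $P$ and $Q$ are finitely generated. The next lemma is
classical; compare \cite[Chapter~4]{Schofield} and \cite[Lemma~4.4]{BS}.

\begin{lemma}\label{Lmodule}
A local module $M$ is an $S$-module, and multiplication
$S\otimes_RM\to M$ is bijective. In particular $S\otimes_RS\cong S$.
\end{lemma}

\begin{proof}
The action of $R$ on $M$ is a ring homomorphism $R\to E=\End_\zz(M)$.
Naturally in the $R$-module $P$ we have
\[
\Hom_E(E\otimes_RP,E)~=~\Hom_R(P,E)~=~\Hom_\zz\big(M,\Hom_R(P,M)\big)~.
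\]
So for $s\in\s$ the $E$-dual of $E\otimes_Rs$ is bijective. As
f.g.\ projective modules are reflexive, $E\otimes_Rs$ is bijective too.
By the universal property, the action of $R$ on a local module therefore
extends to an action of $S$ in exactly one way.

Let $f:M\to N$ be an $R$-linear map of $S$-modules. Conjugating the action
of $S$ on $M\oplus N$ by the $R$-linear automorphism
$(x,y)\mapsto(x,y+f(x))$ gives another extension of the same action of
$R$. The two extensions agree, which means that $f$ is $S$-linear. For
the map $f:M\to S\otimes_RM$, $x\mapsto1\otimes x$, this says that
$1\otimes ax=a\otimes x$ for all $a\in S$. Hence $f$ is inverse to
multiplication.
\end{proof}

\section{Bousfield localization by attaching cells}\label{Scells}

We construct the adjoint $G$ by hand, in a way which visibly preserves
upper bounds on complexes. First we list the general facts that will be
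used.

\begin{reminder}\label{Rstandard}
Let $U:\cd\to\cb$ be restriction of scalars.
\begin{itemize}
\item[(a)] If $C$ is a bounded complex of projectives, then $\cb(C,Y)$ is
the group of homotopy classes of chain maps $C\to Y$. Coproducts in $\cb$
are direct sums of complexes.
\item[(b)] The triangulated functors $F$ and $U$ preserve coproducts, and
$F$ is left adjoint to $U$ \cite{Keller}. We write $\eta:1\to UF$ and
$\varepsilon:FU\to1$ for the unit and counit. If $H^i(Y)=0$ for $i>n$,
then the same holds for $FY$, and $H^n(FY)=S\otimes_RH^n(Y)$. (Resolve $Y$
by projectives in degrees $\leq n$ and use right exactness.)
\item[(c)] Any ring $\Lambda$ generates $D(\Lambda)$ under suspensions,
triangles and coproducts. So a morphism between coproduct-preserving
triangulated functors on $D(\Lambda)$ is invertible as soon as it is
invertible at $\Lambda$ \cite[4.2]{Keller}.
\item[(d)] The category $\cc$ has the same objects as $\cb$, and is
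obtained by inverting the morphisms with cone in $\ca$. If $\cb(A,Y)=0$
for all $A\in\ca$, then $\pi:\cb(X,Y)\to\cc(\pi X,\pi Y)$ is bijective for
all $X$ \cite[Theorem~2.1.8 and Lemma~9.1.5]{Neeman01}.
\end{itemize}
\end{reminder}

\begin{defin}
A \emph{cell} is a complex $0\to P\xrightarrow{s}Q\to0$ with $s\in\s$,
placed in any two consecutive degrees. A complex is \emph{local} if all
its cohomology modules are local.
\end{defin}

\begin{lemma}\label{Llocal}
The following conditions on a complex $Y$ are equivalent:
\begin{itemize}
\item[(i)] $Y$ is local,
\item[(ii)] every chain map from a cell to $Y$ is null-homotopic,
\item[(iii)] $\cb(A,Y)=0$ for all $A\in\ca$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $s:P\to Q$ in $\s$, and let $C_n$ be its cell with $Q$ in degree $n$.
The triangle $P\to Q\to C_0\to\Sigma P$ gives a long exact sequence
\[
\cdots\to\cb(C_n,Y)\to\Hom_R(Q,H^nY)\to\Hom_R(P,H^nY)\to
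\cb(C_{n+1},Y)\to\cdots~.
\]
Hence (i) is equivalent to (ii). The objects $A$ with
$\cb(\Sigma^nA,Y)=0$ for all $n$ form a triangulated subcategory closed
under coproducts. Hence (ii) is equivalent to (iii).
\end{proof}

\begin{lemma}\label{Lcells}
Every complex $X$ is a subcomplex of a local complex $LX$ with
$LX/X\in\ca$. If $X$ vanishes in degrees $>m$, then so does $LX$.
\end{lemma}

\begin{proof}
Put $X_0=X$. Given $X_k$, let $f:C_f\to X_k$ run over the \emph{nonzero}
chain maps from cells, and let $X_{k+1}\supset X_k$ be the mapping cone of
$\bigoplus_fC_f\to X_k$. Put $LX=\bigcup_kX_k$.

A cell is finitely generated, so a chain map from a cell to $LX$ lands in
some $X_k$. It is then null-homotopic in $X_{k+1}$. Thus $LX$ is local.

Each $X_{k+1}/X_k$ is isomorphic to a direct sum of cells, so
$X_k/X\in\ca$ by induction. The exact sequence
\[
0\ri\bigoplus_kX_k/X\xrightarrow{~1-\mathrm{shift}~}\bigoplus_kX_k/X
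\ri LX/X\ri0
\]
then shows that $LX/X\in\ca$.

Finally, suppose that $X_k$ vanishes in degrees $>m$. A cell with a
nonzero map to $X_k$ has its lower term in a degree $\leq m$, and so
vanishes in degrees $>m+1$. Therefore
$X_{k+1}^i=X_k^i\oplus\bigoplus_fC_f^{i+1}$ is zero for $i>m$.
\end{proof}

The inclusion $X\to LX$ is inverted by $\pi$, and hence by $F$. By
Lemma~\ref{Llocal} and Reminder~\ref{Rstandard}(d) we have, naturally in
$W\in\cb$,
\begin{equation}\label{Eadj}
\cc(\pi W,\pi X)~\cong~\cc(\pi W,\pi LX)~\cong~\cb(W,LX)~.
\end{equation}
So $\pi$ has a right adjoint $G$, with $G\pi X=LX$. In particular $\pi$
preserves coproducts, and $\cc$ has coproducts.

\begin{lemma}\label{Lcompact}
The object $\pi R$ is compact, and $T$ takes $\cc^c$ to $\cd^c$.
\end{lemma}

\begin{proof}
Up to isomorphism, any family of objects of $\cc$ has the form $\pi Y_j$
with $Y_j$ local. Its coproduct is $\pi(\bigoplus Y_j)$, and
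$\bigoplus Y_j$ is local. For local $Y$ we have $\cc(\pi R,\pi Y)=H^0(Y)$,
and $H^0$ preserves direct sums. So $\pi R$ is compact.

For $Z\in\cd$ the complex $UZ$ is local, so that
\[
\cd(T\pi X,Z)~=~\cb(X,UZ)~=~\cc(\pi X,\pi UZ)~.
\]
Since $\pi U$ preserves coproducts, $T\pi X$ is compact whenever $\pi X$
is.
\end{proof}

\section{$T$ is an equivalence precisely in the stably flat case}
\label{Smain}

We can now prove the form of Nakayama's lemma announced in the
Introduction, and deduce the theorem.

\begin{prop}\label{Pnak}
If $X$ is a bounded above complex of $R$-modules with $FX=0$, then
$X\in\ca$.
\end{prop}

\begin{proof}
The complex $LX$ is local and bounded above, and $FLX\cong FX=0$. If $LX$
were not acyclic, there would be a largest $n$ with $H^n(LX)\neq0$. But
then Lemma~\ref{Lmodule} and Reminder~\ref{Rstandard}(b) would give
\[
H^n(LX)~\cong~S\otimes_RH^n(LX)~\cong~H^n(FLX)~=~0~.
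\]
So $LX$ is acyclic, and $X\cong\Sigma^{-1}(LX/X)$ lies in $\ca$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
(ii) $\Longrightarrow$ (iii). Stable flatness says that
$\varepsilon_S:S\otimes^L_RS\to S$ is an isomorphism. Now
$\eta_R=\lambda$ and $\varepsilon_S\circ F\lambda=1$, so $F$ kills the
cone of $\lambda:R\to S$. This cone has only two terms, so it lies in
$\ca$ by Proposition~\ref{Pnak}. Thus $\pi\eta_R$ is an isomorphism, as
well as $\varepsilon_S$. By Reminder~\ref{Rstandard}(c), both
\[
\pi\eta~:~\pi\ri(\pi U)T\pi\qquad\text{and}\qquad
\varepsilon~:~T(\pi U)\ri1
\]
are isomorphisms of functors. The first gives $1\cong(\pi U)T$, because
the morphisms of $\cc$ are composites of morphisms of $\cb$ and their
inverses. So $\pi U$ is a quasi-inverse of $T$.
\smallskip

(iii) $\Longrightarrow$ (iv). An equivalence preserves and reflects
compactness.
\smallskip

(iv) $\Longrightarrow$ (i). Since $\pi R$ is compact, for $n\neq0$ we have
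\[
H^n(G\pi R)~=~\cc(\pi R,\Sigma^n\pi R)~\cong~\cd(S,\Sigma^nS)~=~0~.
\]

(i) $\Longrightarrow$ (ii). By hypothesis $LR$ is isomorphic in $\cb$ to a
local module $M$ in degree $0$. Hence
$S\otimes^L_RM\cong FLR\cong FR=S$. In negative degrees this says that
$\Tor^R_i(S,M)=0$ for $i\geq1$. In degree $0$, by Lemma~\ref{Lmodule}, it
says that $M\cong S\otimes_RM\cong S$. So $\Tor^R_i(S,S)=0$ for $i\geq1$,
and $S\otimes_RS\cong S$ by Lemma~\ref{Lmodule} again.
\end{proof}

\section{Lifting perfect complexes}\label{Slift}

In \cite{NR2} the theorem is phrased in terms of \emph{perfect} complexes,
the bounded complexes of f.g.\ projective modules. We deduce that version
here, together with the solution of the lifting problem. Let
$\Dp(R)\subset D(R)$ be the full subcategory of perfect complexes, and let
$\langle\s\rangle\subset\Dp(R)$ be the thick subcategory generated by the
cells. The next lemma is a special case of \cite[Theorem~2.1]{Neeman92},
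and the proof is the standard one.

\begin{lemma}\label{Lfinite}
The functor $\Dp(R)/\langle\s\rangle\to\cc$ induced by $\pi$ is fully
faithful.
\end{lemma}

\begin{proof}
Let $W$ and $X$ be perfect. As a graded module, $LX$ is the direct sum of
$X$ and the attached cells $\Sigma C_f$. Call a subcomplex $B\subset LX$
\emph{finite} if it is the sum of $X$ and finitely many of these. Then $B$
is perfect, and the filtration by the $B\cap X_k$ shows that
$B/X\in\langle\s\rangle$. Each attaching map has finitely generated image,
so by induction on $k$ each cell of $X_k$ lies in a finite subcomplex.
Thus $LX$ is the directed union of its finite subcomplexes, and
\eqref{Eadj} gives
\[
\cc(\pi W,\pi X)~=~\cb(W,LX)~=~\varinjlim_B\,\cb(W,B)~.
\]
So every morphism $\pi W\to\pi X$ is a fraction $W\to B\leftarrow X$,
which proves fullness. If $g:W\to X$ has $\pi g=0$, then $g$ vanishes in
some $B$, and hence in $\Dp(R)/\langle\s\rangle$. Every morphism of that
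category is such a $g$ followed by an isomorphism, which proves
faithfulness.
\end{proof}

\begin{theorem}[Neeman--Ranicki]\label{Tlift}
The ring $S=\rs$ is stably flat over $R$ if and only if the functor
$\Dp(R)/\langle\s\rangle\to\Dp(S)$ is fully faithful. In that case it is
an equivalence up to direct summands. Moreover, every bounded complex
whose terms have the form $S\otimes_RP$, with $P$ f.g.\ projective, is
then chain equivalent to $S\otimes_RC$ for a perfect complex $C$ over $R$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Lfinite}, condition (iii) of Theorem~\ref{Tmain} implies
full faithfulness. Conversely, full faithfulness at the pairs
$(R,\Sigma^nR)$ gives condition (i).

The essential image of a full triangulated functor is closed under cones.
Here it contains the modules $S\otimes_RP$, and so, by induction on the
length, all bounded complexes of such modules. Isomorphisms between
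perfect complexes are chain equivalences, which gives the last assertion.
Finally, every perfect complex over $S$ is a direct summand of a bounded
complex of f.g.\ free modules, and these lie in the essential image.
\end{proof}

\section{The first nonzero Tor-group}\label{Stor}

The proof of Theorem~\ref{Tmain} bypassed the computation of $G\pi R$ made
in \cite[Section~3]{NR1}. That computation, at the level of modules, can
be recovered by another look at a top cohomology group.

\begin{prop}
For every $\s$ there is an $R$-module isomorphism $H^0(G\pi R)\cong S$.
If $n\geq1$ and $H^{-i}(G\pi R)=0$ for $0<i<n$, then
\[
\Tor^R_i(S,S)=0\quad(1\leq i\leq n)~,\qquad
\Tor^R_{n+1}(S,S)\cong H^{-n}(G\pi R)~.
\]
In particular $\Tor^R_1(S,S)$ is always zero, as Schofield
\cite{Schofield} showed.
\end{prop}

\begin{proof}
As $S$ is local, $\lambda$ extends to a morphism $\ell:LR\to S$ in $\cb$.
Its cone $Y$ is local, by Lemma~\ref{Llocal}(iii). The morphism $F\ell$ is
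identified with $F\lambda:S\to S\otimes^L_RS$, which is bijective on $H^0$
by Lemma~\ref{Lmodule}. So $H^{-i}(FY)=\Tor^R_i(S,S)$ for $i\geq1$.

Both $LR$ and $S$ are local and vanish in positive degrees. Hence
Lemma~\ref{Lmodule} and Reminder~\ref{Rstandard}(b) identify $H^0(\ell)$
with $H^0(F\ell)$, which is bijective. It follows that $H^j(Y)=0$ for
$j\geq-1$, and that $H^{-i-1}(Y)\cong H^{-i}(LR)$ for $i\geq1$. By
hypothesis $Y$ has no cohomology above degree $-n-1$. The same is then
true of $FY$, and
\[
H^{-n-1}(FY)~\cong~S\otimes_RH^{-n-1}(Y)~\cong~H^{-n}(LR)~.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
S.~Bazzoni and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Smashing localizations
of rings of weak global dimension at most one}, Adv. Math. \textbf{305}
(2017), 351--401; arXiv:1402.7294.

\bibitem{Bousfield}
A.~K. Bousfield, \emph{The localization of spectra with respect to
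homology}, Topology \textbf{18} (1979), 257--281.

\bibitem{CX}
H.~Chen and C.~Xi, \emph{Good tilting modules and recollements of derived
module categories}, Proc. London Math. Soc. (3) \textbf{104} (2012),
959--996; arXiv:1012.2176.

\bibitem{Cohn}
P.~M. Cohn, \emph{Free rings and their relations}, Academic Press, 1971.

\bibitem{Dwyer}
W.~G. Dwyer, \emph{Noncommutative localization in homotopy theory},
Noncommutative localization in algebra and topology, London Math. Soc.
Lecture Note Ser. 330, Cambridge University Press, 2006, 24--39.

\bibitem{GL}
W.~Geigle and H.~Lenzing, \emph{Perpendicular categories with
applications to representations and sheaves}, J. Algebra \textbf{144}
(1991), 273--343.

\bibitem{Keller}
B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{27} (1994), 63--102.

\bibitem{Krause}
H.~Krause, \emph{Cohomological quotients and smashing localizations},
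Amer. J. Math. \textbf{127} (2005), 1191--1246; arXiv:math/0308291.

\bibitem{Neeman92}
A.~Neeman, \emph{The connection between the $K$-theory localization
theorem of Thomason, Trobaugh and Yao and the smashing subcategories of
Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25}
(1992), 547--566.

\bibitem{Neeman01}
A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. 148,
Princeton University Press, 2001.

\bibitem{NR1}
A.~Neeman and A.~Ranicki, \emph{Noncommutative localization and chain
complexes I. Algebraic $K$- and $L$-theory}, arXiv:math/0109118 (2001).

\bibitem{NR2}
A.~Neeman and A.~Ranicki, \emph{Noncommutative localisation in algebraic
$K$-theory I}, Geom. Topol. \textbf{8} (2004), 1385--1425.

\bibitem{NRS}
A.~Neeman, A.~Ranicki and A.~Schofield, \emph{Representations of algebras
as universal localizations}, Math. Proc. Cambridge Philos. Soc.
\textbf{136} (2004), 105--117.

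\bibitem{Schofield}
A.~H. Schofield, \emph{Representations of rings over skew fields}, London
Math. Soc. Lecture Note Ser. 92, Cambridge University Press, 1985.

\bibitem{Vogel}
P.~Vogel, \emph{On the obstruction group in homology surgery}, Publ. Math.
IH\'ES \textbf{55} (1982), 165--206.

\end{thebibliography}

\end{document}
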